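\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\hau{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\cF{\mathcal{F}}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\si{\sigma}
\def\la{\lambda}
\def\ph{\varphi}
\def\su{\subset}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hausdorff measure of unions of affine subspaces]{Hausdorff measure of unions of affine subspaces and of Furstenberg-type sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

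\begin{abstract}
Let $1\le k<n$ and $0\le m<n-k$ be integers, let $0<\be<1$, and let $\ph$ be nonincreasing. We prove that all families of $k$-planes in $\R^n$ of positive $((k+1)m+\be)$-dimensional Hausdorff measure have unions of positive measure for the gauge $r^{k+m+\be}\ph(r)$ if and only if $\int_0^1\ph(r)^{-1/\be}\,dr/r<\infty$. This is the exact endpoint form of the dimension theorem of H\'era, Keleti and M\'ath\'e and of its extensions by Zahl and Gan. The test also holds for $\be=1$ when $m=0$ or $m=n-k-1$, and we obtain a similar test for Furstenberg-type sets. The main tool is an inverse theorem: a nearly minimal union contains a large piece of a $(k+m)$-plane.
\end{abstract}

\maketitle

\section{Introduction}

A large family of affine subspaces is expected to have a large union, unless its members crowd into subspaces of somewhat higher dimension. H\'era, Keleti and M\'ath\'e \cite{HKM} showed that crowding does not help small families: for $s\le1$, an $s$-dimensional family of $k$-planes has a union of Hausdorff dimension $k+s$. For larger families it does help, since one $(k+m)$-plane contains a $(k+1)m$-dimensional family of $k$-planes. Confirming conjectures of D.~Oberlin and of H\'era \cite{He}, Zahl \cite{Za} (for lines) and Gan \cite{Ga} (in general) proved that
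\begin{equation}\label{e:gan}
\dim E\ge (k+1)m+\be\quad\Longrightarrow\quad \dim\bigcup_{P\in E}P\ge k+m+\be\qquad(0<\be\le1).
\end{equation}
A $\be$-dimensional stack of parallel $(k+m)$-planes shows that the exponent is optimal. In this paper we determine how large the union must be at this exponent.

\begin{theorem}\label{t:log}
Let $1\le k<n$ and $0\le m<n-k$ be integers, $0<\be<1$ and $\gamma\ge0$. All families of $k$-planes in $\R^n$ of positive $((k+1)m+\be)$-dimensional Hausdorff measure have unions of positive Hausdorff measure for the gauge $r^{k+m+\be}\log^\gamma(1/r)$ if and only if $\gamma>\be$.
\end{theorem}

The estimates behind \eqref{e:gan} lose a factor $\de^{-\varepsilon}$ at scale $\de$, so they say nothing about such gauges. The closest earlier results known to us concern lines in the plane. Molter and Rela \cite{MR} showed that $\gamma>2$ suffices if the directions form a set of positive $\be$-dimensional measure. Keich \cite{Ke} located the critical gauge for Besicovitch sets between $r^2\log\frac1r$ and $r^2\log\frac1r\,(\log\log\frac1r)^{2+\varepsilon}$.

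Theorem~\ref{t:log} is a special case of an integral test. As in the work of Falconer and Mattila \cite{FM} on hyperplanes, a subset of positive measure of each plane is enough. No measurability is assumed.

\begin{theorem}\label{t:main}
Let $1\le k<n$ and $0\le m<n-k$ be integers and $0<\be\le1$. If $\be=1$, assume that $m=0$ or $m=n-k-1$. Put $t=(k+1)m+\be$, and let $h(r)=r^{k+m+\be}\ph(r)$ be a gauge function with $\ph$ nonincreasing. The following are equivalent.
\begin{enumerate}[(i)]
\item $\displaystyle\int_0^1\ph(r)^{-1/\be}\,\frac{dr}{r}<\infty$.
\item If $E$ is a family of $k$-planes with $\hau^t(E)>0$, and $B\su\R^n$ satisfies $\hau^k(B\cap P)>0$ for all $P\in E$, then $\hau^h(B)>0$.
\item If $E$ is a compact family of $k$-planes with $\hau^t(E)>0$, then $\hau^h(\bigcup_{P\in E}P)>0$.
\end{enumerate}
\end{theorem}

The case $m=0$ covers the range $0<s\le 1$ of \cite{HKM} in every codimension. The theorem leaves out the finitely many values of $t$ with $\be=1$ and $1\le m\le n-k-2$. For these we prove that (i) is necessary, but we do not know whether it is sufficient.

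\medskip

One may also keep only an $\al$-dimensional subset of each plane. The general theorem of \cite{HKM} gives $\dim B\ge2\al-k+\min(\dim E,1)$ for such Furstenberg-type sets. In the plane this was improved to $\al+\min(\dim E,\al)$ in \cite{LS,HSY}, and Ren and Wang \cite{RW} found the optimal exponent. Nie \cite{Ni}, building on work of Cs\"ornyei and Stull, found it for hyperplanes. Theorem~\ref{t:furst} below identifies the exact gauges, in every codimension, for families of dimension at most $\al-k+1$.

Most of the work goes into the case $m\ge1$ of Theorem~\ref{t:main}. We show that a nearly minimal union is essentially made of pieces of $(k+m)$-planes (Theorem~\ref{t:inv}), and then apply the method of the case $m=0$ to these larger planes. That method refines C\'ordoba's count of pairwise intersections \cite{Co}, which is also the basis of \cite{HKM}. The inverse theorem uses Wolff's hairbrush \cite{Wo}, which R.~Oberlin \cite{ObR} combined with a recursion to prove \eqref{e:gan} over finite fields. It also uses a high--low estimate in the spirit of \cite{GSW}.

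Section~\ref{s:gen} contains the remaining statements, the examples and an application. In Section~\ref{s:proof} we prove the integral tests, assuming a single-scale estimate (Lemma~\ref{l:single}). The inverse theorem is proved in Section~\ref{s:geo}, and Lemma~\ref{l:single} is deduced from it in Section~\ref{s:single}.

\begin{notation}
A $k$-plane is a $k$-dimensional affine subspace. Balls are closed, $X^{(r)}$ is the closed $r$-neighborhood of $X$, $|X|$ is Lebesgue measure, $\#X$ is cardinality, and $\hau^\al_\infty$ is Hausdorff content. Dyadic numbers are integer powers of $2$. Throughout, $\ph\colon(0,1]\to[1,\infty)$ is nonincreasing and $\ph_j=\ph(2^{-j})$. Unless stated otherwise, the constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on the dimensions and on $\al,\be,s$.

Put $N=n-k$ and $I=[0,1]^k$. We identify an affine map $P\colon\R^k\to\R^N$ with its graph and with its coefficient vector in $\R^{(k+1)N}$. The norm $\|P\|=\max_I|P|$ gives a metric locally equivalent to the usual one on $k$-planes. Let $\cP=\{P:\|P\|\le1\}$. A Borel measure $\mu$ on $\cP$ is \emph{$t$-Frostman} if $\mu(B(P,r))\le r^t$ for all balls; in particular $\mu(\cP)\le1$. For $X\su\R^n$ put
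\[
X[P]=\{u\in I:(u,P(u))\in X\},\qquad\text{and}\qquad \nu(X)=\int|X[P]|\,d\mu(P)\ \text{ if $X$ is Borel.}
\]
\end{notation}

\section{Further theorems, examples and a corollary}\label{s:gen}

Our result on Furstenberg-type sets reads as follows.

\begin{theorem}\label{t:furst}
Let $1\le k<n$, $0<s\le\si\le1$ and $\al=k-1+\si$, and let $h(r)=r^{\al+s}\ph(r)$ be a gauge function. The following are equivalent.
\begin{enumerate}[(i)]
\item $\displaystyle\int_0^1\ph(r)^{-\si/s}\,\frac{dr}{r}<\infty$.
\item If $E$ is a family of $k$-planes with $\hau^s(E)>0$, and $B\su\R^n$ satisfies $\hau^\al(B\cap P)>0$ for all $P\in E$, then $\hau^h(B)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In terms of dimension this gives $\dim B\ge\al+\min(\dim E,\si)$, which is at least $2\al-k+\min(\dim E,1)$. The latter bound is trivial for $\al\le k-1$. So Theorem~\ref{t:furst} contains \cite[Theorem 2.1]{HKM}.
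\end{remark}

Next we state the inverse theorem.

\begin{theorem}\label{t:inv}
Let $0\le m<N$, $0<\be<1$, $t=(k+1)m+\be$ and $p=k+m$. There is $C=C(n,\be)$ with the following property. Let $\mu$ be $t$-Frostman, let $\de\le1$ be dyadic, and let $L\ge2+\log_2(1/\de)$. If $U$ is a union of at most $L\de^{-p-\be}$ dyadic $\de$-cubes and $\nu(U)\ge1/L$, then the $L^C\de$-neighborhood of some $p$-plane contains at least $L^{-C}\de^{-p}$ of these cubes.
\end{theorem}

\begin{remark}
The assumption $\be<1$ is needed here. The quadric $x_1x_4-x_2x_3=1$ in $\R^4$ contains a $3$-dimensional family of lines but no $2$-plane. This is why our method misses the values excluded from Theorem~\ref{t:main}.
\end{remark}

The next lemma shows that the integral condition is necessary in Theorem~\ref{t:furst} (take $m=0$) and in Theorem~\ref{t:main} (take $\si=1$, $s=\be$), including the excluded values. The idea of a Cantor set whose direction turns slowly with the scale is classical; see Sawyer \cite{Sa}, Martin and Mattila \cite{MM}, and \cite{Ke}.

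\begin{lemma}\label{l:ex}
Let $0<s\le\si\le1$, $0\le m<N$, $\al=k-1+\si$ and $h(r)=r^{\al+m+s}\ph(r)$. Suppose that $\int_0^1\ph(r)^{-\si/s}dr/r=\infty$. Then there are a compact family $E$ with $\hau^{(k+1)m+s}(E)>0$ and a set $B$ with $\hau^h(B)=0$ such that $\hau^\al(B\cap P)>0$ for all $P\in E$. If $\si=1$, one can take $B=\bigcup_{P\in E}P$.
\end{lemma}

\begin{proof}
Put $\kappa=2^{-1/s}$ and $c_j=\ph(\kappa^{2j})^{-\si/s}$, so that $\sum c_j=\infty$. Let $b_j$ be the largest dyadic number not exceeding $c_j/(c_1+\dots+c_j)$, and let $a_j=b_j^{1/\si}$. Then $b_j$ decreases to $0$, and by the Abel--Dini theorem
\begin{equation}\label{e:dini}
\sum b_j=\infty,\qquad\sum a_j^{\si+s}\ph(\kappa^{2j})<\infty.
\end{equation}
Call $j$ \emph{short} if $a_j<\kappa^j$. The sum of $b_j$ over the short indices is finite.

Let $\Gamma=\R$ if $\si=1$. Otherwise let $\Gamma\su[0,1]$ be the self-similar Cantor set with two pieces of ratio $2^{-1/\si}$. We will choose points $\theta_j\in\Gamma$ with $|\theta_j|\le j$. Call $j$ \emph{good} if it is not short and
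\[
|\theta_{j+i}-\theta_j|\le(8i)^{2/\si}a_j\qquad\text{for all }i\ge1.
\]
Let $F$ consist of the points of $\Gamma$ that lie in $B(\theta_j,a_j)$ for infinitely many good $j$.

If $\si=1$, put $\theta_1=0$, $\theta_{j+1}=\theta_j$ for short $j$, and $\theta_{j+1}=\theta_j\pm a_j$ for the other $j$. Choose the signs so that the sequence is unbounded in both directions. Every index that is not short is good, and $F=\R$.

If $\si<1$, lay half-open intervals $J_j$ of lengths $b_j$ end to end, starting at $0$. They are dyadic intervals. Under the binary coding, $J_j\bmod1$ corresponds to a basic interval of $\Gamma$ of length $a_j$; let $\theta_j$ be its left endpoint. For $q\ge3$ with $4^qb_j\le1$, call $j$ \emph{$q$-late} if $J_j$ is among the last $2^q$ subintervals of length $b_j$ of its dyadic ancestor of length $4^qb_j$. If $j$ is not $q$-late, then $J_{j+i}$ lies in that ancestor for $i\le2^q$, so $|\theta_{j+i}-\theta_j|\le4^{q/\si}a_j$. This inequality is trivial when $4^qb_j>1$. Hence an index that is neither short nor late is good.

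For an integer $M$, the intervals $J_j\su[M,M+1)$ of a given length $b$ fill an interval, say of length $\la_b$. The late ones have total length at most $\sum_q(2^{-q}\la_b+2^{q+1}b)\le\la_b/4+4\sqrt b$. Summing over $b$, we see that for large $M$ the good intervals cover half of $[M,M+1)$. Thus $F$ carries at least half of the natural measure on $\Gamma$, and $\hau^\si(F)>0$.

In both cases let $E$ consist of the maps
\[
P(u)=\Big(Y(u),\ \sum_{i\ge1}\epsilon_i\kappa^i(u_1-\theta_i),\ 0,\dots,0\Big),\qquad\epsilon_i\in\{0,1\},
\]
where $Y\colon\R^k\to\R^m$ is affine with coefficients in $[0,1]$. This set is compact and projects onto $[0,1]^{(k+1)m}\times\{\sum\epsilon_i\kappa^i\}$, so $\hau^{(k+1)m+s}(E)>0$. Let $B=\{(u,P(u)):P\in E,\ u_1\in F\}$. Then $\hau^\al(B\cap P)>0$ for $P\in E$.

If $j$ is good and $|u_1-\theta_j|\le a_j$, the terms with $i>j$ add up to $O(r_j)$, where $r_j=\kappa^ja_j\ge\kappa^{2j}$. So inside any fixed ball, the part of $B$ with $|u_1-\theta_j|\le a_j$ is covered by $O(2^j(a_j/r_j)^\si r_j^{-(k-1+m)})$ sets of diameter $r_j$, with a constant depending on the ball. The $h$-sum of this cover is $O(a_j^{\si+s}\ph(\kappa^{2j}))$. Every point of $B$ in the ball is covered for infinitely many $j$, so \eqref{e:dini} gives $\hau^h(B)=0$.
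\end{proof}

The application that motivated \cite{HKM} also has an endpoint form.

\begin{cor}
Let $1\le k<n$ and $h(r)=r^{k+1}\ph(r)$ with $\int_0^1 dr/(r\ph(r))<\infty$. If every point of $\R^n$ is the center of a rotated unit cube whose $k$-skeleton lies in $B$, then $\hau^h(B)>0$.
\end{cor}

\begin{proof}
For each $x$ in the unit ball take the plane of one $k$-face of its cube, and let $E$ be the family of these planes. The plane of $x$ has distance $\sqrt{N}/2$ from $x$. So the points whose planes lie in a given set of diameter $r$ are within $O(r)$ of one cylinder, and they have outer measure $O(r)$. Hence $\hau^1(E)>0$, and Theorem~\ref{t:main} applies with $m=0$ and $\be=1$.
\end{proof}

\section{The proofs of Theorems \ref{t:main} and \ref{t:furst}}\label{s:proof}

By Lemma~\ref{l:ex}, and since (ii) trivially implies (iii) in Theorem~\ref{t:main}, it remains to show that (i) implies (ii) in both theorems. We first dispose of measurability.

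\begin{lemma}\label{l:red}
Suppose that $\hau^t(E)>0$, $\hau^h(B)=0$, and $\hau^\al(B\cap P)>0$ for all $P\in E$. Then there are a Borel set $B'$ with $\hau^h(B')=0$, a nonzero $t$-Frostman measure $\mu$, and $c>0$ such that $\hau^\al_\infty(B'[P])\ge c$ for all $P\in\supp\mu$.
\end{lemma}

\begin{proof}
Enlarge $B$ to an $\hau^h$-null $G_\de$ set. Invertible affine maps preserve null sets. By countable subadditivity we may therefore assume that $E\su\cP$ and that, for some $c'>0$, the set $B'=B\cap(I\times B(0,1))$ satisfies $\hau^\al_\infty(B'\cap P)>c'$ for all $P\in E$. For a bounded $G_\de$ set $B'$, the planes with this property form an analytic set \cite[Lemma 3.1]{HKM}. An analytic set of positive $\hau^t$ measure has a compact subset of positive measure \cite{Ho}, and Frostman's lemma provides $\mu$.
\end{proof}

We argue by contradiction, so we fix such $\mu$ and $c$ and write $B$ for $B'$. Since $\ph$ is nonincreasing, for any $j_0$ we can cover $B$ by disjoint dyadic cubes $Q$ of sides $\de_Q\le2^{-j_0}$ with $\sum h(\de_Q)$ arbitrarily small.

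The next lemma limits the mass of the planes through one point. Only one distance $\rho$ matters for each set $S$ in it, and this is what avoids logarithmic losses.

\begin{lemma}\label{l:cross}
Let $\mu$ be a finite Borel measure on the affine maps $\R^k\to\R^N$, let $\al=k-1+\si$ with $0<\si\le1$, and let $\rho,T>0$. There are relatively open sets $Z(P)\su I$ with the following properties.
\begin{enumerate}[(a)]
\item $\hau^\al_\infty(Z(P))\lesssim\mu(B(P,\rho))/(T\rho^\si)$.
\item Let $S$ be a set of maps with $\rho/2<\diam S\le\rho$, and let $r>0$. Suppose that for every $P\in S$ there is $u\in I\setminus Z(P)$ such that $|P'(u)-P(u)|\le r$ for all $P'\in S$. Then $S$ has outer measure at most $2Tr^\si$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z(P)$ be the set of $u\in I$ such that, for some $r>0$,
\begin{equation}\label{e:Z}
\mu\{P':\rho/4\le\|P'-P\|\le\rho,\ |P'(u)-P(u)|\le r\}>Tr^\si.
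\end{equation}
For (b), pick two members of $S$ at distance more than $\rho/2$. Every member of $S$ has distance between $\rho/4$ and $\rho$ from one of them, and (b) follows.

For (a) we may assume that $\mu(B(P,\rho))\le T(c_0\rho)^\si$ with $c_0$ small. Then \eqref{e:Z} forces $r<c_0\rho$. For each $P'$ with $\rho/4\le\|P'-P\|\le\rho$, let $f_{P'}$ be the first component of $P'-P$ of largest norm. If $|f_{P'}(u)|\le r<c_0\rho$, then $|\nabla f_{P'}|\gtrsim\rho$, so $u$ is within $Cr/\rho$ of the hyperplane $\{f_{P'}=0\}$. Restrict $\hau^{k-1}$ to $\{f_{P'}=0\}\cap[-1,2]^k$ and integrate over these $P'$ with respect to $\mu$. We obtain a measure $\omega$ of total mass $O(\mu(B(P,\rho)))$. If \eqref{e:Z} holds and $\tau=2Cr/\rho$, then
\[
\omega(B(u,\tau))\gtrsim\tau^{k-1}Tr^\si\approx T\rho^\si\tau^\al.
\]
The $5r$-covering theorem now gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:furst}]
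Here $\mu$ is $s$-Frostman. The numbers $A_j=\ph_j^{\si/s}$ are nondecreasing and $\sum1/A_j<\infty$, so $j/A_j\to0$. For each $l\ge-1$ apply Lemma~\ref{l:cross} with $\rho=2^{-l}$ and $T=\rho^{s-\si}A_{\max(l,j_0)}$. Let $Z(P)$ be the union of the resulting sets. Then
\[
\hau^\al_\infty(Z(P))\lesssim\frac{j_0+2}{A_{j_0}}+\sum_{l>j_0}\frac1{A_l},
\]
and we fix $j_0$ so that the left side is at most $c/2$.

For a dyadic cube $Q$ of side $\de=2^{-j}$ with $j\ge j_0$, let $S_Q$ be the set of $P\in\supp\mu$ with $Q[P]\not\su Z(P)$. If $\diam S_Q\le\de$, then $\mu(S_Q)\le\de^s$. Otherwise $\rho/2<\diam S_Q\le\rho$ for a dyadic $\rho\in[\de,2]$. The maps in $\cP$ are $O(1)$-Lipschitz, so Lemma~\ref{l:cross}(b) applies with $r=O(\de)$ and gives
\[
\mu(S_Q)\lesssim\min(\rho^s,\ \rho^{s-\si}A_j\de^\si)\le(\rho^s)^{1-s/\si}(\rho^{s-\si}A_j\de^\si)^{s/\si}=\de^s\ph_j .
\]
If such cubes cover $B$, then $\sum_{Q:P\in S_Q}\de_Q^\al\gtrsim c$ for every $P\in\supp\mu$. Replace each $S_Q$ by a Borel hull and integrate. This yields $\sum h(\de_Q)\gtrsim c\mu(\cP)$, a contradiction.
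\end{proof}

For $m\ge1$ we need the following estimate, which is proved in Section~\ref{s:single}.

\begin{lemma}\label{l:single}
Let $1\le m<N$ and $0<\be<1$, and let $\mu$ be $((k+1)m+\be)$-Frostman. If $U$ is a union of $M$ dyadic cubes of side $\de=2^{-j}$, $j\ge1$, then for all $\Lambda\ge1$,
\[
\nu(U)\lesssim\Lambda M\de^{k+m+\be}+\Lambda^{-1/\be}+j^{-2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
The case $m=0$ is Theorem~\ref{t:furst} with $\si=1$. In the other cases, Lemma~\ref{l:red} with $\al=k$ gives $\nu(B)>0$. Take a cover of $B$ as above, and let $U_j$ be the union of its cubes of side $2^{-j}$.

If $\be<1$, then Lemma~\ref{l:single} with $\Lambda=\ph_j$ gives
\[
\nu(B)\le\sum_{j\ge j_0}\nu(U_j)\lesssim\sum_Qh(\de_Q)+\sum_{j\ge j_0}\big(\ph_j^{-1/\be}+j^{-2}\big).
\]
The right side can be made arbitrarily small, a contradiction.

Now let $\be=1$ and $m=N-1$, so that $t=(k+1)N-k$ and $h(r)=r^n\ph(r)$. We use the Fourier method of projection theory; compare \cite{Ob}. Let $\nu_u$ be the image of $\mu$ under $P\mapsto P(u)$. Then $\widehat{\nu_u}(\xi)=\widehat\mu(u_1\xi,\dots,u_k\xi,\xi)$. Put $\Xi_0=\{|\xi|\le1\}$ and $\Xi_j=\{2^{j-1}<|\xi|\le2^j\}$. The pairs $(u,\xi)\in I\times\Xi_j$ for which $(u_1\xi,\dots,u_k\xi,\xi)$ lies in a given unit ball have measure $O(2^{-jk})$. As $\mu$ is supported in $\cP$, we have $|\widehat\mu|^2\lesssim|\widehat\mu|^2*|\chi|$ for a fixed Schwartz function $\chi$. The standard bound $\int_{B(0,R)}|\widehat\mu|^2\lesssim R^{(k+1)N-t}=R^k$ (see \cite[Section 3.8]{Ma}) therefore yields
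\begin{equation}\label{e:four}
\int_I\int_{\Xi_j}|\widehat{\nu_u}(\xi)|^2\,d\xi\,du\lesssim1 .
\end{equation}

Keep finitely many cubes of the cover, with a union $U$ satisfying $\nu(U)\ge\nu(B)/2$. Let $\psi\ge0$ be a Schwartz function on $\R^N$ with $\psi\ge1$ on $[-1,1]^N$ and $\supp\widehat\psi\su\Xi_0$. Put $\psi_i=2^{iN}\psi(2^i\cdot)$ and $g=\sum_i1_{U_i}*\psi_i$, where convolutions and Fourier transforms act on the last $N$ variables. Then $g\ge1_U$. Let $a_j=\|\widehat g\|_{L^2(I\times\Xi_j)}$. The sets $U_i$ are disjoint, so duality and the Hardy--Littlewood maximal theorem give
\[
\sum_{l\ge j}a_l^2\le\Big\|\sum_{i\ge j}1_{U_i}*\psi_i\Big\|_2^2\lesssim\sum_{i\ge j}|U_i|.
\]
As $\ph_j$ is nondecreasing, summation by parts gives $\sum\ph_ja_j^2\lesssim\sum\ph_i|U_i|=\sum h(\de_Q)$. By \eqref{e:four},
\[
\nu(U)\le\int g\,d\nu\lesssim\sum_ja_j\lesssim\Big(\sum_j\frac1{\ph_j}\Big)^{1/2}\Big(\sum_Qh(\de_Q)\Big)^{1/2},
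\]
which is again a contradiction.
\end{proof}

\section{Geometric arguments}\label{s:geo}

The goal of this section is Theorem~\ref{t:inv}. We start with a form of the $L^2$ smoothing of the planar X-ray transform.

\begin{lemma}\label{l:xray}
Let $g$ be a bounded Borel function on $[0,1]\times\R$ with bounded support, and let $H\colon[0,1]\to[-w,w]$ be Borel. Then
\[
\iint_{\R^2}\Big|\int_0^1\big(g(u,au+b+H(u))-g(u,au+b)\big)\,du\Big|^2da\,db\lesssim w\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\widehat g$ be the Fourier transform in the second variable. By Plancherel's theorem in $b$ and then in $a$, the left side equals $\iint|\widehat g(u,\xi)|^2|e^{2\pi i\xi H(u)}-1|^2|\xi|^{-1}du\,d\xi$. Now use $|e^{i\theta}-1|^2\le2|\theta|$.
\end{proof}

For a finite set $K\su\Z^n$ and $x\in K$, let $\Omega(K,x,R,L)$ be the set of unit vectors $e$ such that at least $R/L$ points of $K$ are within distance $L$ of the segment $x+[-R,R]e$. The next lemma is the heart of the paper. It says that in a set of dimension less than $p+1$, these directions essentially lie in a few $p$-dimensional subspaces.

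\begin{lemma}\label{l:lines}
Let $n\ge1$ and $p\ge0$ be integers and $0<\be<1$. There is $C$ with the following property. Suppose that $L\ge2$, $1\le R\le2^L$, $K\su\Z^n$, $\#K\le2^L$, and
\begin{equation}\label{e:sparse}
\#(K\cap B(x,r))\le Lr^{p+\be}\qquad(x\in\R^n,\ 1\le r\le R).
\end{equation}
Then for all but at most $\#K/L$ points $x\in K$, the set $\Omega(K,x,R,L)$ can be covered by at most $R^{p-1}/L$ balls of radius $1/R$ together with the $L^C/R$-neighborhoods of at most $L^C$ linear subspaces of dimension at most $p$.
\end{lemma}

We call such a cover \emph{thin}. A subset of the sphere with a thin cover can be covered by $L^{O(1)}R^{p-1}$ balls of radius $1/R$. This also holds for $p=0$, since then the set is empty unless $R\le L^C$.

\begin{proof}
Replacing $L$ by a fixed power of itself, we may assume that $L$ exceeds any given constant. If $R\le L^C$, the zero subspace gives a thin cover. So we may also assume that $R$ exceeds any given power of $L$.

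We use induction on $p$. If $p=0$ and $\Omega(K,x,R,L)$ is nonempty, then $R/L\lesssim LR^\be$, which is impossible for such $R$. The case $n\le p$ is trivial. So let $1\le p<n$.

\smallskip\noindent\emph{Step 1: a finite family of lines.}
Write points as $(u,y)\in\R\times\R^{n-1}$ and call $u$ the height. Let $J$ be an interval of length $5R$. By a \emph{line} we mean an affine map $\ell\colon J\to\R^{n-1}$ with slope in $[-1,1]^{n-1}$. Distances between lines are measured in the supremum norm. For a family $\cL$ and a lattice point $x=(u,y)$ with $u\in J$, put $\cL(x)=\{\ell\in\cL:|\ell(u)-y|\le n\}$.

\begin{claim}
Let $K\su J\times\R^{n-1}$ satisfy the hypotheses of the lemma. Let $\cL$ be a $1$-separated family of lines. Suppose that each $\ell\in\cL$ has a set $Y(\ell)\su K$ of at least $R/L$ points $(u,y)$ of distinct heights with $|\ell(u)-y|\le1$. Then the following holds for all but $\#K/L$ lattice points $x$: there are at most $L^{O(1)}$ subspaces of dimension at most $p$ such that all but $R^{p-1}/L$ lines of $\cL(x)$ have direction within $L^{O(1)}/R$ of one of them.
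\end{claim}

The Claim implies the lemma. Indeed, at the cost of constant factors we may consider only vectors $e$ whose first coordinate is largest in modulus, and only points $x$ with height in the middle fifth of $J$. We may then discard the points of $K$ with height outside $J$. Let $\cL$ be a maximal $1$-separated family among the lines that have a set $Y(\ell)$ of size at least $R/L^{n+1}$. If $e\in\Omega(K,x,R,L)$, then by pigeonholing, some translate of $x+\R e$ by a vector of length $O(L)$ is such a line. So $\pm e$ is within $O(1/R)$ of the direction of a line of $\cL(x')$, where $x'$ is one of $O(L^{n-1})$ lattice points near $x$. It remains to apply the Claim with $L^{n+3}$ in place of $L$.

\smallskip\noindent\emph{Step 2: slices.}
We turn to the Claim, again assuming that $L$ is large and $R\ge L^{10}$. A \emph{layer} of a dyadic cube of side $r\in[1,R]$ is its part at one height. Delete from $K$ all layers that contain more than $L^4r^{p-1+\be}$ points of $K$. By \eqref{e:sparse}, each cube has $O(r/L^3)$ such layers, and $Y(\ell)$ meets $O(R/r)$ cubes of side $r$. There are at most $L+1$ values of $r$, so $Y(\ell)$ loses $O(R/L^2)$ points, which is less than half. The slices $K'_u=\{y:(u,y)\in K'\}$ of the remaining set $K'$ satisfy
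\begin{equation}\label{e:slice}
\#(K'_u\cap B(y,r))\lesssim L^4r^{p-1+\be}\qquad(1\le r\le R).
\end{equation}

Let $L_1=L^q$, where $q\ge6$ will be chosen later. \emph{Exponents written as $O(1)$ will not depend on $q$.} Apply the induction hypothesis, with $p-1$ and $L_1$, to every slice and every dyadic $w\in[1,R]$ in place of $R$. At least half of the points of $K'$ are exceptional for no $w$. Remove these points and repeat. This divides $K'$ into at most $L+1$ parts $K^*$ such that for all $x=(u,y)\in K^*$ and all $w$, the set
\[
\Theta_w(x)=\Omega(K^*_u,y,w,L_1)
\]
has a thin cover with parameters $p-1,w,L_1$.

Shrink each $Y(\ell)$ to its largest intersection with one part, so that $\#Y(\ell)\ge R/L^3$. Split $\cL$ accordingly. From now on $\cL$ is one of the subfamilies and $K^*$ is its part. It suffices to prove the Claim for this family with the exceptional bounds $\#K/L^3$ and $R^{p-1}/L^3$.

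Put $\la=L^{-5}$. Let $\Theta_w(\ell)$ be the set of vectors that belong to $\Theta_w(x)$ for at least $\la R$ points $x\in Y(\ell)$. A maximal $1/w$-separated subset of $\Theta_w(\ell)$ has $O(2^{nL})$ elements. For any collection of them, one set $\Theta_w(x)$ contains a proportion $\gtrsim\la$ of the collection. Hence $L^7$ sets $\Theta_w(x)$ contain them all. Thus $\Theta_w(\ell)=\Theta'_w(\ell)\cup\Theta''_w(\ell)$, where
\begin{itemize}
\item $\Theta'_w(\ell)$ lies within $L_1^{O(1)}/w$ of a union of $L_1^{O(1)}$ subspaces of dimension at most $p-1$, and so is covered by $L_1^{O(1)}w^{p-2}$ balls of radius $1/w$;
\item $\Theta''_w(\ell)$ is covered by at most $L^8w^{p-2}/L_1$ balls of radius $1/w$.
\end{itemize}

\smallskip\noindent\emph{Step 3: the type of a pair.}
Consider two lines $\ell,\ell'\in\cL(x_0)$ with slopes $a,a'$, and let $u_0$ be the height of $x_0$. Call the pair \emph{close} if $\|\ell-\ell'\|\le100n$. Otherwise let $\rho$ be the largest dyadic number not exceeding $\min(R,\|\ell-\ell'\|)$, and let $e=(a'-a)/|a'-a|$. Then $|a'-a|\approx\rho/R$, and the pair lies in $O(R/\rho)$ sets $\cL(x)$.

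For $x=(u,y)\in K^*$, let $w(x)$ be the largest dyadic $w\in[1,\rho]$ such that at least $w/L^6$ points of $K^*_u$ are within distance $L$ of $y+[-w,w]e$. The value $w=1$ always qualifies, and $\pm e\in\Theta_{w(x)}(x)$. Choose a value $w$ taken at $\la R$ or more points of $Y(\ell)$, and a value $w'$ taken at $\la R$ or more points of $Y(\ell')$. Name the two lines so that $w'\le w$. We call $(\rho,w,w')$ the \emph{type} of $(\ell,\ell')$. Note that $e\in\Theta_w(\ell)$.

\smallskip\noindent\emph{Step 4: the hairbrush.}
Fix $\ell$, a type, and a ball $\theta$ of radius $1/w$. We show that
\begin{equation}\label{e:brush}
\#\{\ell':(\ell,\ell')\text{ has type }(\rho,w,w')\text{ and }e\in\theta\}\le L^{O(1)}w^2(\rho/w)^{p-1+\be}.
\end{equation}
Take a maximal $1/\rho$-separated set of unit vectors $e_0\in\theta$, and assign each $\ell'$ to an $e_0$ with $|e-e_0|\le1/\rho$. Then
\[
\ell'(u)=\ell(u)+f(u)e_0+O(1),\qquad\text{where } f(u)=|a'-a|(u-u_0).
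\]
For fixed $e_0$, each unit ball of affine functions $f$ accounts for $O(1)$ lines, and $\|f\|\lesssim\rho$. If $w=\rho$, there are $O(1)$ vectors $e_0$ with $O(\rho^2)$ lines each, and \eqref{e:brush} follows. So assume that $w<\rho$, and hence $2w'\le\rho$.

From each $Y(\ell')$ keep the points $x=(u,y)$ with $w(x)=w'$ and $|u-u_0|\ge\la R/8$. There are at least $\la R/2$ of them. Let $X(e_0)$ be the set of points kept from the lines assigned to $e_0$. For a large constant $C_0$, let $G\su\R^2$ be the union of the rectangles
\[
[u,u+1)\times B\big((y-\ell(u))\cdot e_0,\ C_0\big),\qquad(u,y)\in X(e_0).
\]
If $\tilde f$ is affine and within distance $1$ of the function $f$ of a line assigned to $e_0$, then $\int1_G(u,\tilde f(u))\,du\ge\la R/2$.

On the other hand, every segment $\{v\}\times[b,b+w']$ meets $G$ in length $O(w'/L^6)$. To see this, suppose that it meets the rectangle of $x=(u,y)$, and let $e$ be the vector of a line from which $x$ was kept. All points of $X(e_0)$ whose rectangles it meets have height $u$ and lie within $O(1)\le L$ of $y+[-2w',2w']e$. By the maximality of $w(x)=w'$, there are fewer than $2w'/L^6$ such points.

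Consequently, for every $\tilde f$ as above,
\[
\frac1{w'}\int_0^{w'}\frac1R\int\big(1_G(u,\tilde f(u))-1_G(u,\tilde f(u)+b)\big)\,du\,db\ge\frac\la2-O(L^{-6})\ge\frac\la4 .
\]
Rescale $u$ to the unit interval, and apply Lemma~\ref{l:xray} and Minkowski's inequality. As a function of $\tilde f$, the left side has squared $L^2$ norm $O(w'|G|/R)$. Hence the number of lines assigned to $e_0$ is
\begin{equation}\label{e:leaf}
O\big(\la^{-2}w'\,\#X(e_0)/R\big).
\end{equation}

A point $(u,y)\in X(e_0)$ satisfies $y-\ell(u)=f(u)e_0+O(1)$ with $\la\rho\lesssim|f(u)|\lesssim\rho$. So it determines $\pm e_0$ up to $O(1/(\la\rho))$, and it belongs to $O(\la^{-n})$ of the sets $X(e_0)$. Moreover, at each height all these points lie in one tube of length $O(\rho)$ and radius $O(\rho/w)$. Covering this tube by $O(w)$ balls and using \eqref{e:slice}, we get
\[
\sum_{e_0}\#X(e_0)\lesssim\la^{-n}R\,L^4w(\rho/w)^{p-1+\be}.
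\]
With \eqref{e:leaf} and $w'\le w$, this proves \eqref{e:brush}.

\smallskip\noindent\emph{Step 5: counting triples.}
Consider the triples $(x,\ell,\ell')$ with $\ell,\ell'\in\cL(x)$. Close pairs give $O(R\,\#\cL)$ triples. Fix a type, and suppose that for each $\ell$ the vector $e$ is confined to at most $Dw^{p-2}$ balls of radius $1/w$. By \eqref{e:brush}, the number of such triples is at most
\begin{equation}\label{e:trip}
L^{O(1)}D\,\#\cL\,\frac R\rho\,w^p\Big(\frac\rho w\Big)^{p-1+\be}\le L^{O(1)}D\,\#\cL\,R^p\Big(\frac w\rho\Big)^{1-\be}.
\end{equation}
There are $O(L^3)$ types, so Step 2 gives $\sum_x(\#\cL(x))^2\le L_1^{O(1)}R^p\,\#\cL$. Also $\sum_{x\in K}\#\cL(x)\ge R\,\#\cL/L^3$. By the Cauchy--Schwarz inequality, $\#\cL\le L_1^{O(1)}R^{p-2}\#K$. Take $q=6$ and add over the subfamilies. We find that the original family satisfies
\begin{equation}\label{e:count}
\#\cL\le L^{O(1)}R^{p-2}\#K .
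\end{equation}
Hence so does every subfamily, whatever the value of $q$.

Now let $q$ be large, and let $q'$ be a further constant. Call a pair that is not close \emph{bad} if $\rho/w>L^{q'}$ or $e\in\Theta''_w(\ell)$. By \eqref{e:trip} and \eqref{e:count}, the number of triples with a bad pair is at most
\[
\big(L^{O(1)}L_1^{-1}+L_1^{O(1)}L^{-q'(1-\be)}\big)R^{2p-2}\#K .
\]
Choose first $q$ and then $q'$ so that this is at most $L^{-10}R^{2p-2}\#K$. Then for all but $\#K/L^3$ lattice points $x$, the family $\cL(x)$ contains at most $L^{-7}R^{2p-2}$ bad ordered pairs. From now on $q$ and $q'$ are absorbed in the constants.

Attach to each $\ell$ the subspace $\R(1,a)$ and the subspaces $\R(1,a)+(\{0\}\times W)$, where $W$ runs over the subspaces in the descriptions of all the sets $\Theta'_w(\ell)$. These are $L^{O(1)}$ subspaces of dimension at most $p$. If a pair is not bad, then the direction of one of its lines is within $L^{O(1)}/R$ of a subspace attached to the other. For close pairs this is clear. For the others it follows from $(1,a')=(1,a)+|a'-a|(0,e)$ and $|a'-a|\le L^{O(1)}w/R$.

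Fix a nonexceptional $x$. In any subfamily of $\cL(x)$ with more than $R^{p-1}/L^3$ members, at least half of the ordered pairs are not bad. So the subspaces attached to one of its members serve a quarter of the subfamily. Remove this quarter and repeat. Since $\#\cL(x)\lesssim R^{n-1}$, after $O(L)$ rounds at most $R^{p-1}/L^3$ lines are left. This proves the Claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inv}]
We may assume that $L$ is large and that all cubes of $U$ meet $I\times B(0,1)$. Put $\be'=(1+\be)/2$. Among the covers of $U$ by dyadic cubes with sides in $[\de,1]$, take one that minimizes $\sum\de_Q^{p+\be'}$. Let $\cQ_r$ be its set of cubes of side $r$. By minimality, each of them contains a cube of $U$, a dyadic cube of side $r'\in[r,1]$ contains at most $(r'/r)^{p+\be'}$ of them, and
\begin{equation}\label{e:Qr}
\#\cQ_r\le L\,r^{-p-\be}(\de/r)^{\be'-\be}.
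\end{equation}
Fix $r$ such that $X=\bigcup\cQ_r$ has $\nu(X)\ge L^{-2}$. The maps $P$ with $|X[P]|\ge L^{-2}/2$ have measure at least $L^{-2}/2$. So they contain an $r$-separated set $\cF$ with $\#\cF\ge L^{-2}r^{-t}/2$.

Dilate everything by $R=1/r$, and let $K\su\Z^n$ consist of the lowest corners of the cubes of $\cQ_r$. Choose $R'\approx R$ larger than $R$ and $\diam K$. Let $L_1=L^q$ with $q\ge5$; as before, exponents $O(1)$ do not depend on $q$. Apply Lemma~\ref{l:lines} with $\be'$, remove the nonexceptional points, and repeat. This divides $K$ into $O(L)$ parts $K^*$ such that $\Omega(x)=\Omega(K^*,x,R',L_1)$ has a thin cover for each $x\in K^*$. Let $M$ be the largest number of balls of radius $1/R$ needed to cover one of the sets $\Omega(x)$. Then $M\le L_1^{O(1)}R^{p-1}$.

Every $P\in\cF$ passes within $O(1)$ of the points of a set $Y(P)$, contained in one part, with $\#Y(P)\ge R^k/L^4$. Fix $x\in Y(P)$. For a unit vector $e$ parallel to $P$, count the points of $Y(P)$ within a suitable constant distance of $x+[-R',R']e$. This number is always $O(R)$. Its average over $e$ is $\gtrsim R^{1-k}\#Y(P)\ge R/L^4$. So a proportion $\gtrsim L^{-4}$ of these vectors belong to $\Omega(x)$.

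Choose such vectors $e_1,\dots,e_k$ successively, each at distance at least $L^{-5}$ from the span of the previous ones. The resulting tuples have measure $\gtrsim L^{-4k}$. So they occupy $\gtrsim L^{-4k}R^{k(k-1)}$ tuples of balls from a fixed optimal cover of $\Omega(x)$. Together with $x$, each such tuple of balls determines $P\in\cF$ up to $L^{O(1)}$ possibilities. Thus $x$ lies in at most $L^{O(1)}M^kR^{-k(k-1)}$ of the sets $Y(P)$, and
\[
\#\cF\le L^{O(1)}\,\#K\,R^{km-k}(M/R^{p-1})^k .
\]
Since $t=p+\be+km-k$, this and \eqref{e:Qr} give
\[
1\le L^{O(1)}(\de/r)^{\be'-\be}(M/R^{p-1})^k .
\]
Therefore $r\le L_1^{O(1)}\de$ and $M\ge L^{-O(1)}R^{p-1}$.

Fix $q$ so large that the number of balls in a thin cover is less than $M/2$. Then there are a point $x$ and a $p$-dimensional subspace $W$ such that $\Omega(x)$ contains $L_1^{-O(1)}R^{p-1}$ vectors that are $1/R$-separated and within $L_1^{O(1)}/R$ of $W$. If $R\le L_1^{n+2}$, a single cube of $U$ satisfies the theorem. Otherwise each of the corresponding tubes of radius $L_1$ contains $\gtrsim R/L_1$ points of $K$ at distance at least $R/L_1^{n+1}$ from $x$. Such a point lies in at most $L_1^{O(1)}$ of the tubes. Hence at least $L_1^{-O(1)}R^p$ points of $K$ are within $L_1^{O(1)}$ of $x+W$. Scaling back and using $r\le L_1^{O(1)}\de$, we obtain the theorem.
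\end{proof}

\section{The proof of Lemma \ref{l:single}, smoothing argument}\label{s:single}

Put $p=k+m$. Since $\nu(U)\le1$, we may assume that $j$ is large and $M\le\de^{-p-\be}$. We may also assume that $\Lambda\le j^2$, because the estimate for $\Lambda=j^2$ implies it for larger $\Lambda$. Theorem~\ref{t:inv} loses powers of $j$, but these losses will only enter the error term.

\smallskip\noindent\emph{Step 1: sorting the $k$-planes into $p$-planes.}
Apply Theorem~\ref{t:inv} with $L=j^2$, remove the cubes found, and repeat. We obtain a family $\cV_0$ of at most $j^{O(1)}\de^{-\be}$ planes of dimension $p$, and a number $\tau=j^{O(1)}\de$, such that
\[
\nu\Big(U\setminus\bigcup_{V\in\cV_0}V^{(\tau)}\Big)\le j^{-2}.
\]
Let $d(P,V)=\max_{u\in I}\dist((u,P(u)),V)$. The distance here is the norm of an affine function of $u$, so $|V^{(\tau)}[P]|\lesssim\tau/d(P,V)$.

Suppose that $d(P,V)$ is less than a small constant for some $P\in\cP$. Then the direction space of $V$ is spanned by bounded lifts of the basis vectors of $\R^k$ and by an $m$-dimensional subspace of $\{0\}\times\R^N$. Hence, after a permutation of the coordinates of $\R^N=\R^m\times\R^{N-m}$, the plane $V$ is the graph of an affine map $V\colon\R^p\to\R^{N-m}$ with bounded coefficients. Writing $P=(P^1,P^2)$ accordingly, we have for all $P$
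\[
d(P,V)\approx\|P^2-V(\cdot,P^1(\cdot))\| .
\]
So for $\rho\le1$ the set $\{P\in\cP:d(P,V)\le\rho\}$ is covered by $O(\rho^{-(k+1)m})$ balls of radius $\rho$, and its measure is $O(\rho^\be)$. This measure bound is trivial for the other $V$ and for $\rho>1$. Summing over dyadic $\rho$, we get
\[
\sum_{V\in\cV_0}\int_{d(P,V)>\rho_0}|V^{(\tau)}[P]|\,d\mu(P)\le j^{O(1)}(\de/\rho_0)^{1-\be}\le j^{-2}
\]
for a suitable $\rho_0=j^{O(1)}\de$.

We may thus discard the maps $P$ with $d(P,V)>\rho_0$ for all $V\in\cV_0$. We treat each of the finitely many permutations separately. To each remaining map $V$, add the members of a $\de$-net of the affine maps $\R^k\to\R^{N-m}$ of norm $O(\rho_0)$. Call the resulting family $\cV$. We may now assume that $\mu=\sum_{V\in\cV}\mu_V$, where
\begin{equation}\label{e:muV}
\#\cV\le j^{O(1)}\de^{-\be},\qquad\|P^2-V(\cdot,P^1(\cdot))\|\le\de\quad\text{for $\mu_V$-a.e.\ }P .
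\end{equation}

\smallskip\noindent\emph{Step 2: smoothing inside each $p$-plane.}
For $z\in\R^p$ let $U_z=\{y:(z,y)\in U^{(C\de)}\}$, with $C$ a large constant. This set is covered by $M(z)$ sets of diameter $\de$, where $\int M(z)\,dz\lesssim M\de^p$. Let $g_V$ be the indicator function of $\{z:V(z)\in U_z\}$. For affine $Y\colon\R^k\to\R^m$ put
\[
G_V(Y)=\int_Ig_V(u,Y(u))\,du .
\]
By \eqref{e:muV}, for $\mu_V$-a.e.\ $P$ we have $|U[P]|\le G_V(Y)$ whenever $Y$ and $P^1$ lie in the same dyadic $\de$-cube of $\R^{(k+1)m}$. Take the image of $\mu_V$ under $P\mapsto P^1$, spread it evenly over each $\de$-cube, and call its density $f_V$. The Frostman condition and \eqref{e:muV} give $f_V\lesssim\de^\be$, and
\[
\nu(U)\le\sum_V\int G_Vf_V .
\]

For affine $H$ with $\|H\|\lesssim1$, and with $Y$ ranging over a fixed bounded set, we have
\begin{equation}\label{e:smooth}
\int|G_V(Y+H)-G_V(Y)|\,dY\lesssim\|H\|^{1/2}.
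\end{equation}
Indeed, we may assume that only one component $H_i$ is nonzero. Fix $u_2,\dots,u_k$, and fix all coefficients of $Y$ except the constant term and the coefficient of $u_1$ in $Y_i$. Then \eqref{e:smooth} follows from Lemma~\ref{l:xray} and the Cauchy--Schwarz inequality.

Choose a dyadic $w$ with $w^{(k+1)m+1}\approx\de^{(1-\be)/2}$. Let $c$ run over the dyadic $w$-cubes of $\R^{(k+1)m}$ that meet $\{\|Y\|\le1\}$. Replace $G_V$ by its average on each $c$. By \eqref{e:smooth}, the total error is $O(\#\cV\,\de^\be w^{1/2})=O(j^{-2})$. Thus
\begin{equation}\label{e:avg}
\nu(U)\le\sum_c\sum_V\pi_{c,V}\int_cG_V+O(j^{-2}),\qquad\text{where }\pi_{c,V}=\frac{\mu_V\{P:P^1\in c\}}{|c|}.
\end{equation}

\smallskip\noindent\emph{Step 3: crossings of the $p$-planes.}
Fix $c$, with center $Y_c$. For $(u,v)\in[0,1]^k\times[0,1]^m$ define
\[
\Phi_c(u,v)=\big(u,\ Y_c(u)+C'w(2v-(1,\dots,1))\big).
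\]
We take $C'$ so large that the image $T_c$ of $\Phi_c$ contains the graph over $I$ of every $Y\in c$. Integrating first in the constant terms of $Y$, we find
\begin{equation}\label{e:tube}
\int_cG_V\le|c|\,w^{-m}\int_{T_c}g_V\lesssim|c|\int_{[0,1]^p}g_V\circ\Phi_c .
\end{equation}

Let $\mu_c$ be the measure on the affine maps $\R^p\to\R^{N-m}$ that gives mass $\pi_{c,V}$ to $V\circ\Phi_c$. Its total mass $\|\mu_c\|$ satisfies $\sum_c|c|\,\|\mu_c\|\le1$. Suppose that $\de\le\rho\le w$ and $\|V'\circ\Phi_c-V\circ\Phi_c\|\le\rho$. Then $\mu_{V'}$-a.e.\ $P$ with $P^1\in c$ satisfies $\|P^2-V(\cdot,P^1(\cdot))\|\le2\rho$. For fixed $V$, all these $P$ lie in $O(|c|\rho^{-(k+1)m})$ balls of radius $\rho$. Hence, with no logarithmic loss,
\begin{equation}\label{e:muc}
\mu_c(B(V\circ\Phi_c,\rho))\lesssim\rho^\be\qquad(\de\le\rho\le w).
\end{equation}

Apply Lemma~\ref{l:cross} to $\mu_c$, with $p$ in place of $k$, $\si=1$ and $T=\Lambda\de^{\be-1}$, for every dyadic $\rho\ge\rho_1=\Lambda^{1/\be}\de$. Note that $\rho_1\le w$. Let $Z_V\su[0,1]^p$ be the union of the sets obtained for $V\circ\Phi_c$. Use \eqref{e:muc} for $\rho\le w$ and $\|\mu_c\|\le1/|c|$ for $\rho>w$. This gives
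\[
|Z_V|\lesssim\frac{\rho_1^{\be-1}}T+\frac1{T|c|w}\lesssim\Lambda^{-1/\be}+j^{-2}.
\]

Fix $\zeta\in[0,1]^p$ and a set of diameter $\de$ in $\R^{N-m}$. Let $S$ consist of the maps $V\circ\Phi_c$ that send $\zeta$ into this set and have $\zeta\notin Z_V$. Then $\mu_c(S)\lesssim\Lambda\de^\be$. This follows from \eqref{e:muc} if $\diam S\le\rho_1$, and from Lemma~\ref{l:cross}(b) otherwise. Adding over the $M(\Phi_c(\zeta))$ sets that cover $U_{\Phi_c(\zeta)}$, and integrating in $\zeta$, we obtain
\[
\sum_V\pi_{c,V}\int_{[0,1]^p}g_V\circ\Phi_c\lesssim\Lambda\de^\be w^{-m}\int_{T_c}M(z)\,dz+\|\mu_c\|\big(\Lambda^{-1/\be}+j^{-2}\big).
\]
Multiply by $|c|=w^{(k+1)m}$ and sum over $c$. Every $z$ lies in $O(w^{-km})$ of the sets $T_c$. So \eqref{e:avg} and \eqref{e:tube} give
\[
\nu(U)\lesssim\Lambda\de^\be\int M(z)\,dz+\Lambda^{-1/\be}+j^{-2}\lesssim\Lambda M\de^{p+\be}+\Lambda^{-1/\be}+j^{-2}.
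\]
This proves Lemma~\ref{l:single} and completes the proof of Theorem~\ref{t:main}. \qed

\end{document}
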